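\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mcal}{\mathcal M}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\renewcommand{\triangleleft}{\vartriangleleft}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\cf}{cf}

\title[The Erd\H{o}s--P\'osa property for uncountable minors]
{The Erd\H{o}s--P\'osa property for uncountable minors and Suslin trees}
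\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be an infinite cardinal. The models of a graph $G$ have the
\emph{$\kappa$-Erd\H{o}s--P\'osa property} if in every graph there are either
$\kappa$ disjoint $G$-minors or fewer than $\kappa$ vertices meeting all
$G$-minors.

Krill asked whether this property, or its analogue for subdivisions, can fail for
an uncountable $\kappa$, and whether it can fail for all of them.

We show that both properties fail for every uncountable $\kappa$. A smallest
connected counterexample has $\kappa$ vertices if $\kappa$ is singular, and
$\kappa^+$ vertices if $\kappa$ is regular and there is no $\kappa$-Suslin tree.
For $\kappa=\aleph_1$ its size is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gcal$ be a class of graphs and $\kappa$ an infinite cardinal. Following
Krill~\cite{Krill}, we say that $\Gcal$ has the
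\emph{$\kappa$-Erd\H{o}s--P\'osa property}, or \emph{$\kappa$-EPP}, if every graph
$\Gamma$ has either $\kappa$ disjoint subgraphs in $\Gcal$, or a set $X$ of fewer
than $\kappa$ vertices such that $\Gamma-X$ has no subgraph in $\Gcal$. A single
graph $G$ gives rise to three such classes: the class of its copies, which we
identify with $G$, the class $\Tcal(G)$ of graphs containing a subdivision of $G$,
and the class $\Mcal(G)$ of graphs containing $G$ as a minor.

In the ordinary Erd\H{o}s--P\'osa property (EPP) the alternatives are $k$ disjoint
subgraphs or a set $X$ of at most $f(k)$ vertices, for some function
$f\colon\mathbb N\to\mathbb N$. Erd\H{o}s and P\'osa~\cite{EP} established it for
cycles, and Robertson and Seymour~\cite{RS} proved that, for finite $G$, the class
$\Mcal(G)$ has the EPP precisely when $G$ is planar.

The study of these properties for infinite $G$ was begun in~\cite{Krill}. If $G$
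has fewer than $\kappa$ vertices, then a greedy argument shows that $G$ has the
$\kappa$-EPP. Krill constructed, for each uncountable $\kappa$, a graph of size
$\kappa$ without the $\kappa$-EPP. Subdivisions and minors are much more flexible
than copies, and for them he found only positive results at uncountable cardinals.
For example, $\Tcal(T)$ has the $\kappa$-EPP for every tree $T$ and every
uncountable $\kappa$. This led him to the following problem.

\begin{problem}[Krill \cite{Krill}]
Can $\Tcal(G)$ or $\Mcal(G)$ fail to have the $\kappa$-EPP for some uncountable
cardinal $\kappa$? Can this happen for every uncountable $\kappa$?
\end{problem}

Our first result answers both questions in the affirmative, for both classes.

\begin{theorem}\label{t:counter}
For every uncountable cardinal $\lambda$ there is a connected graph $G$ of size
$\lambda$ such that neither $\Tcal(G)$ nor $\Mcal(G)$ has the $\kappa$-EPP for any
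infinite $\kappa<\lambda$. If $\lambda$ is singular, then they do not have the
$\lambda$-EPP either.
\end{theorem}

For regular $\kappa$ this gives a counterexample of size $\kappa^+$, which is
larger than Krill's counterexample for subgraphs. Our second result explains the
difference. We write $\leq$ for the topological minor relation, $\preceq$ for the
minor relation, and $\mu G$ for the union of $\mu$ disjoint copies of $G$.

\begin{theorem}\label{t:positive}
Let $\kappa$ be a regular uncountable cardinal, $G$ a connected graph of size at
most $\kappa$, and $\triangleleft$ one of $\leq$ and $\preceq$. Suppose that
$G\triangleleft\Gamma-X$ for every set $X$ of fewer than $\kappa$ vertices of
$\Gamma$. Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu G\triangleleft\Gamma$ for every $\mu<\kappa$.
\item If $G$ has a tree-decomposition into parts of size less than $\kappa$, then
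$\kappa G\triangleleft\Gamma$.
\item If there is no $\kappa$-Suslin tree, then $\kappa G\triangleleft\Gamma$.
\end{enumerate}
\end{theorem}

So in the absence of $\kappa$-Suslin trees, for instance when $\kappa$ is weakly
compact, $\Tcal(G)$ and $\Mcal(G)$ have the $\kappa$-EPP for \emph{every} connected
graph $G$ of size at most $\kappa$. No counterpart of planarity is needed.
Part~(ii) should be compared with the positive results of~\cite{Krill}. These allow
$G$ to have any size, but need both a tree-decomposition into finite parts and a
well-quasi-ordering assumption on the labelled subgraphs of~$G$.

The set-theoretic assumption in (iii) cannot be dropped.

\begin{theorem}\label{t:diamond}
Let $\lambda$ be an infinite regular cardinal with $\lambda^{<\lambda}=\lambda$,
let $\kappa=\lambda^+$, and assume $\diamondsuit(E^\kappa_\lambda)$. Then there is
a connected graph $G$ of size $\kappa$ such that neither $\Tcal(G)$ nor $\Mcal(G)$
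has the $\kappa$-EPP.
\end{theorem}

The hypotheses hold for every regular $\lambda$ in the constructible
universe~\cite{Jensen}, while it is consistent that there is no $\aleph_1$-Suslin
tree~\cite{ST}. Hence we obtain:

\begin{corollary}
The statement that $\Mcal(G)$ has the $\aleph_1$-EPP for every connected graph $G$
of size $\aleph_1$ is independent of ZFC. The same is true for $\Tcal(G)$.
\end{corollary}

We do not know whether an arbitrary $\kappa$-Suslin tree suffices for
Theorem~\ref{t:diamond}, or whether Theorem~\ref{t:positive} extends to
disconnected graphs.

Let us describe the main ideas. Krill's host graphs consist of $\kappa$ copies of
$G$, any two of which are glued together somewhere. Such a graph has a $K_\kappa$
minor, and a model of $G$ can use it to collect its pieces from many different
copies. To prevent this, we attach more than $\kappa$ copies of a rigid graph to
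one set of $\kappa$ vertices of $G$. In any model, one of these copies stays away
from all places where the host is glued, and this one copy fixes the positions of
all $\kappa$ vertices at once.

For Theorem~\ref{t:positive} we delete larger and larger sets of vertices from
$\Gamma$ and follow those components in which the $G$-minors still cannot be met by
few vertices. These components form a tree of height $\kappa$. A large antichain in
it gives disjoint minors, and a long chain gives a subdivided $K_\kappa$. For
Theorem~\ref{t:diamond} we build a Suslin tree which is isomorphic to each of its
cones, and we show that every model of its comparability graph in itself agrees
locally with one of the resulting isomorphisms between cones.

Section~\ref{s:prelim} collects notation and the results we quote.
Theorems~\ref{t:counter}, \ref{t:positive} and~\ref{t:diamond} are proved in
Sections~\ref{s:rigid}, \ref{s:rich} and~\ref{s:suslin}, respectively. In
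Section~\ref{s:further} we add two short observations on larger graphs, one of which
answers another question from~\cite{Krill}.

\section{Preliminaries}\label{s:prelim}

For undefined terms see~\cite{Diestel} and~\cite{Jech}. The \emph{size} of a graph
is its number of vertices. We often identify a component with its vertex set.

\begin{definition}[Model]
A \emph{model} of $G$ in $\Gamma$ is a family $(B_v\colon v\in V(G))$ of disjoint
non-empty connected vertex sets of $\Gamma$, its \emph{branch sets}, such that
$\Gamma$ has a $B_u$--$B_v$ edge for each edge $uv$ of $G$. The model \emph{uses}
the vertices in its branch sets. Thus $G\preceq\Gamma$ if and only if there is such
a model.
\end{definition}

\begin{theorem}[Komj\'ath \cite{Komjath}, see also \cite{Pitz}]\label{t:komjath}
For every uncountable cardinal $\lambda$ there are $2^\lambda$ graphs of size
$\lambda$, none of which is a minor of another.
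\end{theorem}

\begin{lemma}[{Oporowski \cite[Lemmas 1 and 3]{Oporowski}}]\label{l:opo}
Let $G$ and $H$ be graphs.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $G'$ and $H'$ arise from $G$ and $H$ by adding a vertex adjacent to all
other vertices. Then $H'\preceq G'$ if and only if $H\preceq G$.
\item If $H$ is $2$-connected and $(B_v)$ is a model of $H$ in $G$, then $G$ has a
block $A$ such that $(B_v\cap V(A))$ is a model of $H$ in $A$.
\end{enumerate}
\end{lemma}

Applying (1) twice, we may take the graphs in Theorem~\ref{t:komjath} to be
$2$-connected.

\begin{definition}[Order trees]
An \emph{order tree} is a partial order in which the predecessors of each element,
or \emph{node}, are well-ordered. Their order type is the \emph{level} of the node.
A set of nodes is \emph{dense} if every node lies below or equals one of its
elements. A \emph{$\kappa$-Suslin tree} is an order tree of height $\kappa$ with no
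chain and no antichain of size $\kappa$.
\end{definition}

\begin{theorem}[{Kurepa, see \cite[Proposition 7.9]{Kanamori}}]\label{t:kurepa}
Let $\mu<\kappa$ be infinite cardinals with $\kappa$ regular. An order tree of
height $\kappa$ with fewer than $\mu$ nodes on each level has a chain of size
$\kappa$.
\end{theorem}

We also use Fodor's lemma: for regular uncountable $\kappa$, a function $\gamma$ on
a stationary subset of $\kappa$ with $\gamma(\beta)<\beta$ for all $\beta$ is
constant on a stationary set.

Finally, let $E^\kappa_\lambda=\{\alpha<\kappa\colon\cf(\alpha)=\lambda\}$. The
principle $\diamondsuit(E^\kappa_\lambda)$ asserts that there are sets
$A_\alpha\subseteq\alpha\times\alpha$ such that, for each
$A\subseteq\kappa\times\kappa$, we have $A\cap(\alpha\times\alpha)=A_\alpha$ for
stationarily many $\alpha\in E^\kappa_\lambda$. For $\kappa=\lambda^+$ it implies
that $2^\lambda=\kappa$.

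\section{Rigid graphs and intersecting models}\label{s:rigid}

In this section we prove Theorem~\ref{t:counter}. Fix an uncountable cardinal
$\lambda$. Our building blocks are the graphs which Krill~\cite{Krill}, using ideas
of Oporowski~\cite{Oporowski}, constructed as examples of graphs that are not proper
minors of themselves.

\begin{definition}
Let $\Hcal$ be a set of $\lambda$ many $2$-connected graphs of size $\lambda$, none
a minor of another. Assign them bijectively to the vertices of the $\lambda$-regular
tree, and assign the vertices of each of them bijectively to the edges of the tree
at that place. Let $R(\Hcal)$ arise from their disjoint union by identifying, for
each edge of the tree, the two vertices assigned to it.
\end{definition}

So $R(\Hcal)$ is a connected graph of size $\lambda$, its blocks are the graphs in
$\Hcal$, and every vertex lies in exactly two blocks. The first part of the next
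lemma is from~\cite{Krill}.

\begin{lemma}\label{l:rigid}
Let $R=R(\Hcal)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every model of $R$ in $R$ satisfies $B_v=\{v\}$ for all $v$.
\item For each vertex $v$, some component of $R-v$ contains $\lambda$ disjoint
blocks of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{l:opo}(2) to the model of a block $H$. The block that it
provides must be $H$ itself, by the choice of $\Hcal$. Hence $B_v$ meets both blocks
containing $v$, and being connected it contains $v$. This holds for every $v$, and
the branch sets are disjoint.

(2) Let $H$ be a block containing $v$, and for each vertex $w$ of the connected
graph $H-v$ take the other block containing $w$.
\end{proof}

\subsection{The graph \texorpdfstring{$G$}{G}}

Take a set of $2$-connected graphs as in Theorem~\ref{t:komjath}. Choose pairwise
disjoint subsets $\Hcal_\mu$ and $\Hcal'_\mu$ of it, each of size $\lambda$, for
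all infinite cardinals $\mu<\lambda$. Put
\[
L_\mu=R(\Hcal_\mu)\qquad\text{and}\qquad P_\mu=R(\Hcal'_\mu).
\]
Fix distinct vertices $(v_\xi\colon\xi<\mu)$ of $L_\mu$ and a vertex $p$ of $P_\mu$.
Let $G_\mu$ consist of
\begin{itemize}
\item vertices $(a_\xi\colon\xi<\mu)$, called its \emph{hubs};
\item $\lambda$ disjoint copies of $L_\mu$, in each of which $v_\xi$ is joined to
$a_\xi$ for every $\xi<\mu$;
\item for each $\xi<\mu$ a further disjoint copy of $P_\mu$, whose vertex $p$ is
joined to $a_\xi$. We call this copy the \emph{$\xi$-th pendant}.
\end{itemize}
Let $G$ be the disjoint union of all the $G_\mu$, together with a new vertex $r$
joined to the hub $a_0$ of each $G_\mu$. Then $G$ is connected and has size
$\lambda$.

\begin{lemma}\label{l:nominor}
Neither of $L_\mu$ and $P_\mu$ is a minor of the other. If $\nu\neq\mu$, then no
subgraph of $L_\mu$ or $P_\mu$ that contains $\lambda$ disjoint blocks of that graph
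is a minor of $G_\nu$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{l:opo}(2). Suppose there is a model
contradicting the second. As $G_\nu$ has only $\nu<\lambda$ hubs, one of the
$\lambda$ disjoint blocks is modelled without using a hub. This block is then a
minor of $L_\nu$ or of $P_\nu$, and hence of a graph in
$\Hcal_\nu\cup\Hcal'_\nu$, which is impossible.
\end{proof}

\subsection{The host graphs}

Fix an infinite $\mu<\lambda$. From now on, hubs and pendants are those of $G_\mu$.
Take disjoint copies $(G^i\colon i<\mu)$ of $G$, and write $a^i_\xi$ and $r^i$ for
the copies of $a_\xi$ and $r$ in $G^i$. Let $\Gamma_\mu$ be obtained by identifying,
for all $i\neq j$, the $j$-th pendant of $G^i$ with the $i$-th pendant of $G^j$.
For all $i,j<\mu$ let $p_{ij}$ denote the vertex $p$ of the $j$-th pendant of $G^i$,
so that $p_{ij}=p_{ji}$.

\begin{lemma}[Pinning lemma]\label{l:pin}
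For every model of $G$ in $\Gamma_\mu$ there is an $i<\mu$ such that the model uses
$p_{i\xi}$ for all $\xi<\mu$.
\end{lemma}

\begin{proof}
Let $(B_v)$ be the model, and let $Z$ consist of all the vertices $r^i$ and
$a^i_\xi$. Every component of $\Gamma_\mu-Z$ is a copy of $L_\mu$, of $P_\mu$, or of
some $G_\nu$ with $\nu\neq\mu$.

Since $|Z|=\mu<\lambda$, one of the $\lambda$ copies of $L_\mu$ in $G_\mu$, say $L$,
has all its branch sets outside $Z$. They lie in a single component $L'$ of
$\Gamma_\mu-Z$. By Lemma~\ref{l:nominor}, $L'$ is a copy of $L_\mu$, in $G^i$ say.
By Lemma~\ref{l:rigid}(1), the branch set of each vertex of $L$ consists of just the
corresponding vertex of $L'$. In particular, these branch sets cover $L'$. Now
$B_{a_\xi}$ contains a neighbour of the vertex $v_\xi$ of $L'$, and the only such
neighbour outside $L'$ is $a^i_\xi$. Therefore
\begin{equation}\label{e:pin}
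a^i_\xi\in B_{a_\xi}\qquad\text{for all }\xi<\mu .
\end{equation}

Let $C$ be $G^i$ without its pendants. Fix $\xi<\mu$, and let $U$ be the union of
the branch sets of the $\xi$-th pendant of $G$. We claim that
$U\not\subseteq V(C)$. Suppose otherwise. The set $U$ is connected, and it contains
no hub of $G^i$ by~\eqref{e:pin}. It does not lie in a copy of $L_\mu$, by
Lemma~\ref{l:nominor}. So it lies in the subgraph of $G^i$ formed by $r^i$ and the
graphs $G_\nu$ with $\nu\neq\mu$. At most one branch set contains $r^i$. By
Lemma~\ref{l:rigid}(2), some connected subgraph of $P_\mu$ with $\lambda$ disjoint
blocks is therefore modelled inside a single $G_\nu$. This contradicts
Lemma~\ref{l:nominor} and proves the claim.

Thus the connected set $B_{a_\xi}\cup U$ meets both $C$ and its complement, so it
contains both ends of an edge leaving $C$. All such edges have the form
$a^i_\eta p_{i\eta}$, and~\eqref{e:pin} forces $\eta=\xi$.
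\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $\mu<\lambda$ be infinite. Every vertex of $\Gamma_\mu$ lies in at most two of
the $G^i$, so each set of fewer than $\mu$ vertices misses some $G^i$. On the other
hand, any two models of $G$ in $\Gamma_\mu$ meet: if Lemma~\ref{l:pin} gives the
indices $i$ and $j$ for them, possibly equal, then both use $p_{ij}$. So neither
$\Tcal(G)$ nor $\Mcal(G)$ has the $\mu$-EPP.

If $\lambda$ is singular, let $\Gamma$ be the disjoint union of the $\Gamma_\mu$,
where $\mu$ ranges over a cofinal set of $\cf(\lambda)$ infinite cardinals below
$\lambda$. Each set of fewer than $\lambda$ vertices of $\Gamma$ misses a copy of
$G$. As $G$ is connected, $\Gamma$ contains at most $\cf(\lambda)<\lambda$ disjoint
models of $G$.
\end{proof}

\section{The tree of rich components}\label{s:rich}

In this section we prove Theorem~\ref{t:positive}. Let $\kappa$ be regular and
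uncountable, and call a set \emph{small} if it has fewer than $\kappa$ elements.
Throughout, $\Gamma$ is a graph and $\Fcal$ is a family of non-empty connected vertex
sets of $\Gamma$ such that
\begin{equation}\label{e:standing}
\text{no small set meets all members of $\Fcal$, and $\Fcal$ has no $\kappa$
disjoint members.}
\end{equation}
We will see that this alone forces $\Gamma$ to contain subdivisions of many graphs.
The construction below is a variant of the normal partition trees of Brochet and
Diestel~\cite{BD}. The case of a long chain is close to the equivalence of havens
and clique minors due to Robertson, Seymour and Thomas~\cite{RST}, and to Jung's
theorem~\cite{Jung} that a $K_\kappa$ minor yields a subdivided $K_\kappa$.

\begin{definition}[Rich sets]
A set $C\subseteq V(\Gamma)$ is \emph{rich} if no small set meets all the members of
$\Fcal$ that are contained in $C$.
\end{definition}

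\begin{lemma}\label{l:rich}
If $C$ is rich and $X$ is small, then $\Gamma[C]-X$ has at least one and fewer than
$\kappa$ rich components.
\end{lemma}

\begin{proof}
By~\eqref{e:standing}, fewer than $\kappa$ components contain a member of $\Fcal$.
If none of them is rich, choose for each a small set witnessing this. The union of
these sets with $X$ is small, as $\kappa$ is regular. It meets every member of
$\Fcal$ inside $C$, because these are connected. This is a contradiction.
\end{proof}

We define small sets $(X_\alpha\colon\alpha<\kappa)$, starting with $X_0=\emptyset$
and taking unions at limits. Given $X_\alpha$, let $C$ be a rich component of
$\Gamma-X_\alpha$. Its neighbourhood $N(C)\subseteq X_\alpha$ is small, so there is a
small non-empty connected set $Y_C\subseteq C$ in which every vertex of $N(C)$ has a
neighbour. Let $X_{\alpha+1}$ be the union of $X_\alpha$ and all these sets $Y_C$.
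Put $X_\kappa=\bigcup_{\alpha<\kappa}X_\alpha$. Every small subset of $X_\kappa$ lies
in some $X_\alpha$ with $\alpha<\kappa$.

Let $\Rcal$ be the set of pairs $(\alpha,C)$ where $\alpha<\kappa$ and $C$ is a rich
component of $\Gamma-X_\alpha$. Put $(\alpha,C)\le(\beta,D)$ if $\alpha\le\beta$ and
$C\supseteq D$. Supersets of rich sets are rich, so $\Rcal$ is an order tree in which
$(\alpha,C)$ has level $\alpha$. By Lemma~\ref{l:rich}, it has height $\kappa$ and
every node has extensions on all higher levels. Incomparable nodes correspond to
disjoint rich sets. Hence, by~\eqref{e:standing}, all antichains of $\Rcal$ are small.

\begin{lemma}\label{l:dense}
Every dense up-closed set $\Scal\subseteq\Rcal$ contains all nodes from some level
onwards.
\end{lemma}

\begin{proof}
The minimal elements of $\Scal$ form an antichain, so their levels are bounded by
some $\beta<\kappa$. A node $t$ of level at least $\beta$ has an extension in
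$\Scal$, which in turn extends a minimal element $s$ of $\Scal$. Then $s\le t$, and
so $t\in\Scal$.
\end{proof}

\begin{definition}[Domination]
A vertex $y$ \emph{dominates} the node $(\beta,C)$ if $y\in X_\beta$ and $y$ has a
neighbour in $D$ for every $(\gamma,D)\ge(\beta,C)$.
\end{definition}

A vertex dominating a node dominates all its extensions.

\begin{lemma}\label{l:path}
If distinct vertices $y$ and $y'$ dominate a common node, then for every
$\alpha<\kappa$ there is a $y$--$y'$ path whose inner vertices lie in
$X_\kappa\setminus X_\alpha$.
\end{lemma}

\begin{proof}
Take an extension $(\gamma,D)$ of that node with $\gamma\ge\alpha$. Both vertices
have a neighbour in the connected set
$Y_D\subseteq X_{\gamma+1}\setminus X_\gamma$.
\end{proof}

\begin{lemma}[Domination lemma]\label{l:dom}
For every $\alpha<\kappa$ and every cardinal $\mu<\kappa$, all nodes from some level
onwards are dominated by at least $\mu$ vertices outside $X_\alpha$.
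\end{lemma}

\begin{proof}
We begin with $\mu=1$. By Lemma~\ref{l:dense} it is enough to show that each node
$(\delta,C)$ with $\delta\ge\alpha$ has an extension dominated by a vertex of $C$.

For each limit ordinal $\beta$ with $\delta<\beta<\kappa$ choose a node
$(\beta,D_\beta)\ge(\delta,C)$. As $D_\beta$ avoids $Y_C$, it is a proper subset of
the connected set $C$. So it has a neighbour $y_\beta\in C\cap X_\beta$, and
$y_\beta\in X_{\gamma(\beta)}$ for some $\gamma(\beta)<\beta$. By Fodor's lemma,
$\gamma(\beta)$ takes the same value $\gamma$ for $\kappa$ many $\beta$. Since
$X_\gamma$ is small, there is a vertex $y\in C\cap X_\gamma$ with $y_\beta=y$ for
$\kappa$ many $\beta$. Note that $\gamma>\delta$.

Let $\Scal$ be the set of nodes $(\beta,D)$ with $\beta\ge\gamma$ such that either
$D\cap C=\emptyset$ or $y$ has no neighbour in $D$. This set is up-closed, and it
misses nodes of arbitrarily high level. By Lemma~\ref{l:dense} it is not dense. So
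some node, which we may take to have level at least $\gamma$, has no extension in
$\Scal$. This node extends $(\delta,C)$ and is dominated by $y$.

For general $\mu$, choose an increasing sequence $(\alpha_\iota\colon\iota\le\mu)$ in
$\kappa$ such that $\alpha_0=\alpha$ and each node of level $\alpha_{\iota+1}$ is
dominated by a vertex outside $X_{\alpha_\iota}$. A node of level at least
$\alpha_\mu$ is then dominated by a vertex in each of the disjoint sets
$X_{\alpha_{\iota+1}}\setminus X_{\alpha_\iota}$.
\end{proof}

\begin{lemma}\label{l:embed}
Let $H$ be a graph of size at most $\kappa$. Then $H\leq\Gamma$ provided that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $H$ has a tree-decomposition into small parts, or
\item $\Rcal$ has a chain of size $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we build a subdivision inside $X_\kappa$ in at most $\kappa$ steps,
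each of which adds a small set of vertices. So at any time the vertices used so far
lie in some $X_\alpha$, and Lemmas~\ref{l:path} and~\ref{l:dom} let us avoid them.

(1) Let $(V_q\colon q\in Q)$ be the tree-decomposition. By passing to a subtree whose
parts still cover all vertices and edges, we may assume that $|Q|\le\kappa$. Root $Q$
and enumerate it in order type at most $\kappa$, with parents before their children.
At step $q$ we extend the subdivision to $H[V_q]$ and choose a node $t_q\in\Rcal$
that is dominated by the branch vertices of all the vertices in $V_q$.

Let $q'$ be the parent of $q$. If $q$ is the root, let $V_{q'}=\emptyset$ and let
$t_{q'}$ be any node. The vertices in $V_q\setminus V_{q'}$ lie in no earlier part.
By Lemma~\ref{l:dom}, some $t_q\ge t_{q'}$ is dominated by $|V_q\setminus V_{q'}|$
unused vertices, and we take these as the new branch vertices. The branch vertices
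of $V_q\cap V_{q'}$ dominate $t_{q'}$ and hence $t_q$. So by Lemma~\ref{l:path} we can
add the paths for the remaining edges of $H[V_q]$ one at a time.

(2) It suffices to find a subdivided $K_\kappa$. At each step, use Lemma~\ref{l:dom}
to pick an unused vertex dominating a node of the chain. This vertex and any earlier
branch vertex dominate a common node of the chain. So by Lemma~\ref{l:path} we can
join it to the earlier branch vertices one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
Let $\Fcal$ be the family of all connected sets $F\subseteq V(\Gamma)$ with
$G\triangleleft\Gamma[F]$. As $G$ is connected, no small set meets all of them. If
$\Fcal$ has $\kappa$ disjoint members, then $\kappa G\triangleleft\Gamma$ and we are
done. So we may assume~\eqref{e:standing}. If $\Rcal$ has a chain of size $\kappa$,
then $\kappa G\leq\Gamma$ by Lemma~\ref{l:embed}(2), and again we are done. In the
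remaining case $\Rcal$ is a $\kappa$-Suslin tree, which proves (iii).

For (i) we may take $\mu$ to be infinite. By Theorem~\ref{t:kurepa} some level of
$\Rcal$ has at least $\mu$ nodes, and these give $\mu$ disjoint members of $\Fcal$.

For (ii), note that $\kappa G$ has size $\kappa$ and also has a tree-decomposition
into small parts. So $\kappa G\leq\Gamma$ by Lemma~\ref{l:embed}(1).
\end{proof}

\section{A self-similar Suslin tree}\label{s:suslin}

In this section we prove Theorem~\ref{t:diamond}. Let $\lambda$ and
$\kappa=\lambda^+$ be as in its statement.

We work with $0$--$1$ sequences of length less than $\kappa$, and write
$s\sqsubseteq t$ if $s$ is an initial segment of $t$. We write $|s|$ for the length
of $s$, which is an ordinal, $st$ for the concatenation of $s$ and $t$, and
$s_{\ge\xi}$ for the final segment of $s$ starting at position $\xi\le|s|$. For a set
$T$ of sequences, $T_\alpha$ and $T_{<\alpha}$ denote its members of length $\alpha$
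and of length less than $\alpha$.

An ordinal $\alpha>0$ is \emph{indecomposable} if $\xi+\alpha=\alpha$ for all
$\xi<\alpha$. The indecomposable ordinals form a club in $\kappa$, and every ordinal
is a finite sum of them.

\subsection{Construction of the tree}

We adapt Jensen's construction of a Suslin tree~\cite{Jensen} so that the tree is
closed under concatenation.

\begin{lemma}\label{l:tree}
There is a set $T$ of sequences with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $T$ contains both sequences of length $1$, and is closed under concatenation
and under taking initial and final segments.
\item $1\le|T_\alpha|\le\lambda$ for all $\alpha<\kappa$.
\item Let $(D_{s,\xi}\colon s\in T,\ \xi<\kappa)$ be dense subsets of
$(T,\sqsubseteq)$, and let $C\subseteq\kappa$ be a club. Then there are $\alpha\in C$
and $b\in T_\alpha$ such that
\[
T_\alpha=\{s\,b_{\ge\xi}\colon s\in T_{<\alpha},\ \xi<\alpha\}
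\]
and $b$ has a proper initial segment in $D_{s,\xi}$ for all $s\in T_{<\alpha}$ and
$\xi<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $\diamondsuit(E^\kappa_\lambda)$-sequence $(A_\alpha)$ and an enumeration
$(t_\zeta\colon\zeta<\kappa)$ of all $0$--$1$ sequences of length less than $\kappa$.
We define $T_\alpha$ recursively for indecomposable $\alpha$, and let $T$ consist of
all finite concatenations of members of these sets, including the empty one. Let
$T_1$ contain both sequences of length $1$.

Now let $\alpha>1$ be indecomposable. The set $T_{<\alpha}$ of finite concatenations
of the sequences chosen so far has size at most $\lambda$ and contains sequences of
every length below $\alpha$. Inductively, it has the closure properties in (T1). In
particular, each of its members has extensions of all greater lengths below $\alpha$.
Call a sequence of length $\alpha$ an \emph{$\alpha$-branch} if all its proper
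initial segments lie in $T_{<\alpha}$. If $b$ is an $\alpha$-branch, then so is
$s\,b_{\ge\xi}$ for all $s\in T_{<\alpha}$ and $\xi<\alpha$.

If $\cf(\alpha)<\lambda$, let $T_\alpha$ be the set of all $\alpha$-branches. There
are at most $\lambda^{<\lambda}=\lambda$ of them.

This rule, applied at the earlier stages, ensures that the union $x$ of a strictly
increasing chain in $T_{<\alpha}$ of limit length less than $\lambda$ lies in
$T_{<\alpha}$ whenever $|x|<\alpha$. Indeed, write $|x|=\delta+\beta$ with $\beta$
indecomposable. Then $\beta>1$ and $\cf(\beta)<\lambda$, and $x$ is the concatenation
of a member of $T_\delta$ and the $\beta$-branch $x_{\ge\delta}$. Hence
$\alpha$-branches can be built by a recursion of length $\cf(\alpha)$. If
$\cf(\alpha)=\lambda$, then this recursion can also be made to pass through any
$\lambda$ given dense subsets of $T_{<\alpha}$.

So if $\cf(\alpha)=\lambda$, we may choose an $\alpha$-branch $b^\alpha$ which has an
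initial segment in each of those sets
\[
A_{\alpha,\eta}=\{t_\zeta\colon(\eta,\zeta)\in A_\alpha\}\cap T_{<\alpha}
\qquad(\eta<\alpha)
\]
that are dense in $T_{<\alpha}$. We then put
$T_\alpha=\{s\,b^\alpha_{\ge\xi}\colon s\in T_{<\alpha},\ \xi<\alpha\}$.

In both cases $T_\alpha$ is a non-empty set of at most $\lambda$ many
$\alpha$-branches. It is closed under taking non-empty final segments and under
prefixing members of $T_{<\alpha}$. Therefore the closure properties are maintained,
and finite concatenations create no further sequences of length $\alpha$. This
completes the construction and proves (T1) and (T2).

For (T3), list the pairs $(s,\xi)$ in order type $\kappa$, and let $D_\eta$ be the set
belonging to the $\eta$-th pair. By (T2), club many $\alpha\in C$ are indecomposable
and satisfy the following:
\begin{itemize}
\item every pair in $T_{<\alpha}\times\alpha$ has an index less than $\alpha$;
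\item $T_{<\alpha}\subseteq\{t_\zeta\colon\zeta<\alpha\}$;
\item $D_\eta\cap T_{<\alpha}$ is dense in $T_{<\alpha}$ for all $\eta<\alpha$.
\end{itemize}
Let $A=\{(\eta,\zeta)\colon t_\zeta\in D_\eta\}$, and choose such an $\alpha$ in
$E^\kappa_\lambda$ with $A_\alpha=A\cap(\alpha\times\alpha)$. Then
$A_{\alpha,\eta}=D_\eta\cap T_{<\alpha}$ for all $\eta<\alpha$, so $b=b^\alpha$ is as
required.
\end{proof}

By (T1), the extensions of any $s\in T$ in $T$ are precisely the sequences $sr$ with
$r\in T$.

\begin{lemma}\label{l:anti}
Every antichain of $T$ has size at most $\lambda$.
\end{lemma}

\begin{proof}
Let $A$ be a maximal antichain. Let $D_{s,\xi}$ be the set of all $p\in T$ with
$|p|\ge\xi$ such that $s\,p_{\ge\xi}$ extends a member of $A$. This set is dense: if
$|p|\ge\xi$, then some extension $s\,p_{\ge\xi}\,r$ with $r\in T$ extends a member of
$A$, and then $pr\in D_{s,\xi}$. For $\alpha$ as in (T3), every sequence in $T_\alpha$
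properly extends a member of $A$. Hence $A\subseteq T_{<\alpha}$.
\end{proof}

\subsection{Models of the comparability graph}

Let $G$ be the comparability graph of $(T,\sqsubseteq)$. It is connected and has size
$\kappa$.

\begin{lemma}[Cone lemma]\label{l:cone}
For every model of $G$ in $G$ there are $q\in T$ and a club $C\subseteq\kappa$ such
that the model uses every extension of $q$ in $T$ whose length lies in $C$.
\end{lemma}

\begin{proof}
Let $(B_t\colon t\in T)$ be the model. Each $B_t$ has a least element. Indeed, let $m$
be a minimal one. If $x\in B_t$ extends $m$, then each neighbour of $x$ in $B_t$ is
comparable with $m$, and so extends $m$ as well. As $B_t$ is connected, all its
elements extend $m$.

Write $f(t)$ for the least element of $B_t$. Then $f$ is injective. If $t$ and $t'$
are distinct and comparable, then so are $f(t)$ and $f(t')$, because both are initial
segments of the longer end of a $B_t$--$B_{t'}$ edge.

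By (T2) there is a club $C_0$ of infinite indecomposable ordinals $\beta$ such that,
for all $t\in T$, we have $|t|<\beta$ if and only if $|f(t)|<\beta$. For $x\in T$ with
$|x|\in C_0$ let $g(x)$ be the initial segment of $f(x)$ of length $|x|$. If $x$ is a
proper initial segment of $y$ and $|x|,|y|\in C_0$, then $|f(x)|<|y|\le|f(y)|$, and so
\begin{equation}\label{e:squeeze}
g(x)\sqsubseteq f(x)\sqsubseteq g(y).
\end{equation}

We claim that there are $p,q\in T$ such that
\begin{equation}\label{e:shift}
g(pr)=qr\qquad\text{for all $r\in T$ with $|r|\in C_0$ and $|r|>|p|,|q|$.}
\end{equation}
Note that $|pr|=|qr|=|r|$ for such $r$. Suppose that the claim is false, and put
\[
D_{s,\xi}=\{x\in T\colon |x|\in C_0,\ |x|>|s|,\ |x|>\xi
\text{ and } g(x)\neq s\,x_{\ge\xi}\}.
\]
These sets are dense: given $p\in T$ with $|p|\ge\xi$, let $r$
violate~\eqref{e:shift} for $p$ and $q=s\,p_{\ge\xi}$; then $pr\in D_{s,\xi}$. Let
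$\alpha\in C_0$ and $b$ be as in (T3). Since $g(b)\in T_\alpha$, we have
$g(b)=s\,b_{\ge\xi}$ for some $s\in T_{<\alpha}$ and $\xi<\alpha$. Let
$x\in D_{s,\xi}$ be a proper initial segment of $b$. By~\eqref{e:squeeze}, $g(x)$ is
the initial segment of $s\,b_{\ge\xi}$ of length $|x|$. As $|x|$ is indecomposable and
exceeds both $|s|$ and $\xi$, this segment is $s\,x_{\ge\xi}$. This contradicts
$x\in D_{s,\xi}$ and proves the claim.

Let $C$ consist of the elements of $C_0$ greater than $|p|$ and $|q|$. An extension of
$q$ with length in $C$ has the form $qr$ with $r\in T$ and $|r|\in C$. Choose
extensions $r_0$ of $r0$ and $r_1$ of $r1$ in $T$ with lengths in $C$.
By~\eqref{e:squeeze} and~\eqref{e:shift},
\[
qr=g(pr)\sqsubseteq f(pr)\sqsubseteq g(pr_e)=qr_e\qquad\text{for }e=0,1.
\]
The longest common initial segment of $qr_0$ and $qr_1$ is $qr$. Hence $qr=f(pr)$, and
the model uses this vertex.
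\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:diamond}]
We take $G$ as its own host graph. Given a set $X$ of fewer than $\kappa$ vertices,
choose $s\in T$ longer than all members of $X$. Then $t\mapsto st$ embeds $G$ as a
subgraph of $G-X$.

Now consider two models of $G$ in $G$, and let $q,C$ and $q',C'$ be given by
Lemma~\ref{l:cone}. If $q$ and $q'$ are comparable or equal, then they have a common
extension with length in $C\cap C'$, and both models use it. So a family of disjoint
models yields an antichain of $T$ of the same size. By Lemma~\ref{l:anti}, this size
is less than $\kappa$.
\end{proof}

\section{Larger graphs}\label{s:further}

Theorem~\ref{t:counter} shows that some structural assumption is needed for graphs
with more than $\kappa$ vertices. For trees, the result of~\cite{Krill} on
subdivisions transfers to minors.

\begin{proposition}
$\Mcal(T)$ has the $\kappa$-EPP for every tree $T$ and every uncountable $\kappa$.
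\end{proposition}

\begin{proof}
Let $\Gamma$ be a graph. Every model of $T$ in $\Gamma$ is spanned by a tree which
has $T$ as a minor. By Nash-Williams' theorem~\cite{NW}, the trees are
well-quasi-ordered by $\leq$. So among the subtrees of $\Gamma$ with a $T$-minor there
are finitely many, $T_1,\dots,T_n$ say, such that every other one contains a
subdivision of some $T_i$. Each $\Tcal(T_i)$ has the $\kappa$-EPP by~\cite{Krill}. If
$\kappa T_i\leq\Gamma$ for some $i$, then $\kappa T\preceq\Gamma$. Otherwise there are
sets $X_i$ of size less than $\kappa$ with $T_i\not\leq\Gamma-X_i$, and their union
meets every model of $T$.
\end{proof}

Krill~\cite{Krill} also asked whether the EPP, the $\mu$-EPP and the $\kappa$-EPP are
equivalent for all graphs of size at least $\kappa$, where $\mu\le\kappa$ are infinite.
They are not.

\begin{proposition}
Let $\mu<\kappa$ be infinite cardinals. There are graphs $G_1$ and $G_2$ of size at
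least $\kappa$ such that $G_1$ has the EPP and the $\mu$-EPP but not the $\kappa$-EPP,
while $G_2$ has the $\kappa$-EPP but neither the EPP nor the $\mu$-EPP.
\end{proposition}

\begin{proof}
Let $G$ and $\Gamma_\kappa$ be as in Section~\ref{s:rigid} for $\lambda=\kappa^+$, and
put $G_1=\mu G$. Since $\mu G_1$ is isomorphic to $G_1$, this graph has the EPP and the
$\mu$-EPP. The host $\mu\Gamma_\kappa$ contains at most $\mu$ disjoint copies of $G$,
but it still contains $G_1$ after deleting fewer than $\kappa$ vertices.

Next, let $H$ be a connected graph of size $\mu$ for which some host $\Gamma$ has no
two disjoint copies of $H$ and no set of fewer than $\mu$ vertices meeting all copies.
For $\mu=\aleph_0$ both graphs can be taken to be a ray, and for uncountable $\mu$ such
graphs are constructed in~\cite{Krill}. Let $G_2$ be $H$ together with $\kappa$
isolated vertices. Adding $\kappa$ isolated vertices to $\Gamma$ shows that $G_2$ has
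neither the EPP nor the $\mu$-EPP. If a graph contains $G_2$ after every deletion of
fewer than $\kappa$ vertices, then we can greedily choose $\kappa$ disjoint copies of
$H$ in it, and $\kappa H$ contains $\kappa G_2$.
\end{proof}

\end{document}
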